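\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cl}{\mathrm{c}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\de}{\mathrm{d}}

\begin{document}
\title{Local Index Formula on Even Quantum Spheres\\ and on Compact Quantum Groups}
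\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the dimension spectrum of isospectral Dirac operators on $q$-deformed spaces of arbitrary dimension and rank. For the orthogonal quantum sphere $S^{2n}_q$ it is simple and equal to $\{1,\dots,2n\}$, and the local index cocycle reduces to the (nontrivial) Chern character in degree zero. The case $n=1$ is the equatorial Podle\'s sphere. For the Neshveyev--Tuset operator on the $q$-deformation of any simply connected simple compact Lie group $G$, we prove that all zeta functions are meromorphic on $\C$, so that the Connes--Moscovici formula applies. If $G$ has rank $r\geq2$, the dimension spectrum consists of all the integers $\leq\dim G$, and the largest order of a pole is exactly $r$.
\end{abstract}

%%% ======================================================================
\section{Introduction.}

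Before the local index formula of~\cite{CM} can be applied to a spectral triple, its zeta functions have to be continued meromorphically (the terminology is recalled in Appendix~\ref{app:A}). For $SU_q(2)$ this was done in~\cite{Con,vS}. D'Andrea and D\c{a}browski~\cite{DD} treated the isospectral triple of~\cite{DLPS} on the equatorial Podle\'s sphere. They found the dimension spectrum $\{1,2\}$, computed the top residue, and showed that the local cocycle coincides with the degree zero Chern character, which is nontrivial.

The dimension spectrum was afterwards computed for all Podle\'s spheres~\cite{DDLW} and for an equivariant triple on the odd quantum spheres~\cite{PS}. For the orthogonal quantum $4$-sphere it was found in the half plane $\mathrm{Re}\,s>2$, the rest being left open~\cite{DDL}. These works rely on explicit matrix coefficients, and all the poles they find are simple. Meanwhile Neshveyev and Tuset~\cite{NT} constructed an isospectral Dirac operator on the deformation $G_q$ of every simply connected simple compact group. As far as we know, its zeta functions have not been continued for any group other than $SU(2)$.

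In this paper we remove first the restriction on the dimension and then the one on the rank. In Section~\ref{sec:sph} the results of~\cite{DD} listed above are extended to all the orthogonal spheres $S_q^{2n}$. The dimension spectrum is $\{1,\dots,2n\}$ (Theorem~\ref{thm:sph}), which for $n=2$ completes~\cite{DDL}. Our main result, in Section~\ref{sec:G}, concerns the triple of~\cite{NT} for every $G$ and every $0<q<1$. Its zeta functions are meromorphic on $\C$, with poles only at integers $\leq\dim G$, of order at most $r=\operatorname{rank}G$ (Theorem~\ref{thm:mer}). For $r\geq2$ neither statement can be improved: all these integers occur, and so do poles of order $r$ (Theorem~\ref{thm:sharp}). Thus the local index formula holds on every $G_q$, but the dimension spectrum is simple only for $SU_q(2)$.

As a substitute for explicit coefficients, in Section~\ref{sec:int} we describe intertwiners by their leading terms, as in~\cite{EV}, and use a form of the equation of~\cite{ABRR}. This suffices for the spheres. For $G_q$ we also need the Drinfeld associator when one highest weight is large, uniformly up to the walls of the Weyl chamber. To pass between the quantum and the classical side we borrow from Kazhdan and Lusztig~\cite{KL,NT2} their way of recovering the generators of $U_q(\g)$. The multiple poles come from the Casimir connection of~\cite{FMTV,MTL}, whose relation to Drinfeld twists is studied in~\cite{TL}. We reach it through Markov operators of the kind used in~\cite{Izu}.

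We work with polynomial algebras throughout. For $G_q$ we do not evaluate the local cocycle in closed form. We write $\NN=\{0,1,2,\dots\}$, and $v^\dagger$ for the functional $\langle v,\cdot\,\rangle$.

%%% ======================================================================
\section{Preliminaries about $U_q(\g)$ and symbols.}\label{sec:pre}

Let $0<q<1$, and let $G$ be a simply connected simple compact Lie group of rank $r$ and dimension $d$, with complexified Lie algebra $\g$. We denote by $P$, $P_+$ and $Q_+$ the weights, the dominant weights and the sums of positive roots, and by $\alpha_i,\omega_i,\rho$ the simple roots, the fundamental weights and the Weyl vector. The invariant form, with $(\alpha,\alpha)=2$ for short roots, identifies the Cartan subalgebra with its dual. Put $d_i=(\alpha_i,\alpha_i)/2$ and $\lambda_i=(\lambda,\alpha_i)$.

The conventions for $U_q=U_q(\g)$ are those of~\cite{NT}. The generators are $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$, and
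\[
[E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q^{d_i}-q^{-d_i}}\;,\qquad
\Delta X=X\otimes K_i+K_i^{-1}\otimes X\quad(X=E_i,F_i)\;.
\]
The letter $W$ stands for a finite dimensional unitary module, and $K_i=q^{\eta_i/2}$ on its weight space $W[\eta]$. The irreducible module $V_\lambda$ has a unit highest weight vector $v_\lambda$; we set $V_\lambda=0$ if $\lambda\notin P_+$. The intertwiner $\iota:V_{\omega+\lambda}\to V_\omega\otimes V_\lambda$ is fixed by $\iota v_{\omega+\lambda}=v_\omega\otimes v_\lambda$.

The $R$-matrix satisfies $\RR\Delta(\cdot)=\Delta^{op}(\cdot)\RR$ and has the form $\RR=q^{(\cdot,\cdot)}\sum_{\beta\in Q_+}\RR_\beta$. Here $\RR_0=1$, and $\RR_\beta$ is a combination of words of weight $\beta$ in the $K_iE_i$, tensored with words of weight $-\beta$ in the $F_iK_i^{-1}$. On a copy of $V_\kappa$ in $V_\omega\otimes V_\mu$,
\begin{equation}\label{eq:RR}
q^{2(\omega,\mu)}(\RR_{21}\RR)^{-1}=q^{|\omega+\mu+\rho|^2-|\kappa+\rho|^2}\;.
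\end{equation}

Consider a tensor product with a distinguished factor $V_\lambda$. The \emph{leading coefficient} $\lc(\xi)$ of a vector $\xi$ is its contraction with $v_\lambda^\dagger$. A highest weight vector is determined by its leading coefficient. For an intertwiner $\psi$ defined on $V_\mu$ we put $\lc(\psi)=\lc(\psi v_\mu)$. The map $\lc$ identifies both $\mathrm{Hom}(V_{\lambda+\eta},W\otimes V_\lambda)$ and $\mathrm{Hom}(V_{\lambda+\eta},V_\lambda\otimes W)$ with
\[
W[\eta]_\lambda=\{w\in W[\eta]\;:\;E_i^{\lambda_i/d_i+1}w=0\ \text{ for all }i\}\;.
\]
This is the standard consequence of the presentation of $V_\lambda^*$ over the $E_i$, and the same holds for $q=1$~\cite{PRV}. For a suitable $k$, the space $W[\eta]_\lambda$ depends only on the numbers $\min(\lambda_i,k)$, and equals $W[\eta]$ when all $\lambda_i\geq k$.

\begin{df}
Let $\E$ and $\Sy^0$ be the algebras of functions on $P_+$ of the form
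\[
H(q^{\lambda_1/k},\dots,q^{\lambda_r/k})\qquad\text{and}\qquad
H\bigl(\arctan\ell_1(\lambda),\dots,\arctan\ell_m(\lambda)\bigr)
\]
respectively, where $H$ is smooth on Euclidean space, $k,m\geq1$ are integers, and the $\ell_j$ are linear forms rational on $P$. A \emph{symbol} is an element of $\Sy^0[\lambda]$, the algebra generated by $\Sy^0$ and the polynomials.
\end{df}

We use the same words for vector and matrix valued functions. Invertible affine maps of the line are smooth up to $\pm\infty$ in the coordinate $\arctan$, and a rational form takes a discrete set of values on $P$. The following facts are then immediate.
\begin{enumerate}
\item $\E\subset\Sy^0$. Both algebras are stable under translations by $P$ (with extension by zero), and under composition with functions smooth near the closure of the range.
\item Let $\ell$ be affine with rational linear part. Then $\Sy^0$ contains $\arctan\ell$, the indicator function of $\{\ell=0\}$, and $1/\ell$ extended by zero. If the linear part is $\geq0$ on $P_+$, then $\E$ contains $q^\ell$, the indicator of $\{\ell=0\}$, and the function equal to $(1-q^\ell)^{-1}$ for $\ell>0$ and to zero otherwise.
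\end{enumerate}
We say that an asymptotic statement holds \emph{in the bulk} if, for some finite union of hyperplanes containing the walls, it holds as $\lambda\to\infty$ uniformly in every closed subcone of the chamber which meets that union only at $0$. In the bulk a symbol has an asymptotic expansion in smooth homogeneous functions of integer degrees, and an element of $\E$ converges exponentially fast to a constant.

%%% ======================================================================
\section{Intertwiners with large highest weight}\label{sec:int}

\subsection{Description of admissible families}

A family of intertwiners $\psi_\lambda:V_{\lambda+\eta}\to W\otimes V_\lambda$, $\lambda\in P_+$, is called \emph{admissible of weight $\eta$} if $\lc(\psi_\lambda)$ belongs to $\E\otimes W$. We often omit the index $\lambda$.

On $V_\lambda$ put $\tilde E_i=q^{\lambda_i/2}E_i$ and $\tilde F_i=q^{\lambda_i/2}F_i$. For $J=(i_1,\dots,i_k)$ put $\tilde F_J=\tilde F_{i_1}\cdots\tilde F_{i_k}$ and $\beta_J=\alpha_{i_1}+\dots+\alpha_{i_k}$. On $V_\lambda[\lambda-\beta]$, with $\beta$ fixed,
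\begin{equation}\label{eq:resc}
q^{\lambda_i/2}K_i^{-1}\ \text{ is a constant}\;,\qquad
[\tilde E_i,\tilde F_i]\ \text{ is a polynomial in }q^{\lambda_i}\;.
\end{equation}
If $\beta\neq0$ and this weight space is nonzero, then $n_\beta(\lambda):=|\lambda+\rho|^2-|\lambda+\rho-\beta|^2$ is a positive integer.

\begin{lem}\label{lem:abrr}
Let $\psi$ be admissible of weight $\eta$. There are finitely many $w_J\in\E\otimes W[\eta+\beta_J]$, with $w_\emptyset=\lc(\psi)$, such that
\begin{equation}\label{eq:exp}
\psi_\lambda v_{\lambda+\eta}=\sum\nolimits_Jq^{(\lambda,\beta_J)}\,w_J(\lambda)\otimes\tilde F_Jv_\lambda\;.
\end{equation}
The highest weight vector of $V_\lambda\otimes W$ with the same leading coefficient is $\sum_Jq^{-(\eta+2\rho,\beta_J)}\tilde F_Jv_\lambda\otimes w_J(\lambda)$.
\end{lem}
\begin{proof}
Write $\xi=\psi_\lambda v_{\lambda+\eta}=\sum_\beta\xi_\beta$, with $\xi_\beta\in W[\eta+\beta]\otimes V_\lambda[\lambda-\beta]$. The equation $\Delta(E_i)\xi=0$ reads
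\begin{equation}\label{eq:hw}
(1\otimes E_i)\xi_{\beta+\alpha_i}=-q^{(\lambda+\eta+2\rho,\alpha_i)/2}(E_i\otimes1)\xi_\beta\;.
\end{equation}
For $\Delta^{op}$ the exponent changes sign. Hence $\xi'=\sum q^{-(\lambda+\eta+2\rho,\beta)}\xi_\beta$ is a highest weight vector for $\Delta^{op}$, and the last claim will follow from (\ref{eq:exp}).

Since $\RR\xi$ is also a highest weight vector for $\Delta^{op}$, comparison of leading coefficients gives $\RR\xi=q^{(\eta,\lambda)}\xi'$. In components, for $\beta\ne0$,
\[
\xi_\beta=\frac{q^{n_\beta}}{1-q^{n_\beta}}\sum_{\beta'\neq0}\RR_{\beta'}\,\xi_{\beta-\beta'}\quad\text{if }n_\beta>0\;,\qquad \xi_\beta=0\quad\text{otherwise}\;.
\]
By (\ref{eq:resc}), $F_iK_i^{-1}$ acts as a constant times $q^{-\lambda_i}\tilde F_i$. We conclude by induction on $\beta$: up to a constant, the term indexed by $\beta'$ carries the factor $q^{2(\lambda,\beta)}q^{-(\lambda,\beta')}q^{(\lambda,\beta-\beta')}=q^{(\lambda,\beta)}q^{2(\lambda,\beta-\beta')}$.
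\end{proof}

\begin{cor}\label{cor:frame}
\emph{(i)} For either order of $W$ and $V_\lambda$, the scalar product of two intertwiners is a Hermitian form in their leading coefficients, with entries in $\E$. In particular $\|\lc(\psi)\|\leq\|\psi\|\leq C\|\lc(\psi)\|$, with $C$ independent of $\lambda$.

\emph{(ii)} A composition $(1\otimes\psi)\psi'$ of admissible families is admissible.

\emph{(iii)} There is a set $\mathfrak F_W$ of $\dim W$ admissible families, each of them zero or isometric at every $\lambda$, with $\sum_{\psi\in\mathfrak F_W}\psi\psi^*=1$. In the bulk their leading coefficients tend to an orthonormal basis of $W$.
\end{cor}
\begin{proof}
By (\ref{eq:resc}), $\langle\tilde F_Jv_\lambda,\tilde F_{J'}v_\lambda\rangle\in\E$, which gives (i). For (ii), apply (\ref{eq:exp}) to $\psi'$ and use $(1\otimes v_\lambda^\dagger)\Delta(F_i)=q^{\lambda_i/2}F_i\otimes v_\lambda^\dagger$. For (iii), fix an orthonormal basis in each of the finitely many spaces $W[\eta]_\lambda$. The Gram matrix of the corresponding intertwiners has entries in $\E$, is $\geq1$, and tends to $1$ in the bulk by (\ref{eq:exp}). Multiply by its inverse square root, and add zeros where $W[\eta]_\lambda\neq W[\eta]$.
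\end{proof}

\subsection{Traces}

Zeta functions involve the ordinary trace, which is not $U_q$-invariant. The next result deals with it.

\begin{prop}\label{prop:trace}
If $\psi$ is admissible of weight zero and $g\in W^*$, then $\lambda\mapsto\tr_{V_\lambda}\bigl((g\otimes1)\psi_\lambda\bigr)$ belongs to $\E[\lambda]$.
\end{prop}
\begin{proof}
Call \emph{exponential polynomial} a finite sum $\sum_jp_j(\mu)q^{(\mu,\kappa_j)}$, with nonzero polynomials $p_j$ and distinct rational weights $\kappa_j$. If it is polynomially bounded on $P_+$, it lies in $\E[\mu]$. Indeed, suppose some $(\cdot,\kappa_j)$ takes a negative value on $P_+$. Choose $\mu\in P_+$ where this happens, where the $(\mu,\kappa_j)$ are distinct, and where no $p_j$ vanishes. The sum then grows exponentially along $\NN\mu$.

Let $q^h$ act by $q^{(\eta,h)}$ in weight $\eta$. We claim that $\tr_{V_\mu}(uq^{h})$ is an exponential polynomial for $u\in U_q$ and rational $h$. It is enough to consider $u=F_JE_{J'}$ with $\beta_J=\beta_{J'}=\beta$. Cyclicity gives, for all complex $h$,
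\[
(q^{(\beta,h)}-1)\tr(F_JE_{J'}q^h)=\tr([E_{J'},F_J]\,q^h)\;,
\]
and the commutator is a combination of shorter words times monomials in the $K_i^{\pm1}$. By induction and Weyl's character formula, the trace is a finite sum of terms $R(h)\,q^{(w\mu,h+h')}$, with $w$ in the Weyl group, $h'$ rational, and $R$ meromorphic and independent of $\mu$. Restrict to a generic line through the given $h$ and take the constant term of the Laurent series. This proves the claim.

Now partition $P_+$ according to the values of $\min(\lambda_i,k)$, with $k$ large. The indicator of each part is in $\E$. Each part has an element $\omega$ such that all its elements are of the form $\omega+\mu$ with $\mu\in P_+$, and $W[0]_{\omega+\mu}=W[0]_\omega$ for them. By $\E$-linearity we may work on one part and assume that $\lc(\psi)$ is constant. Then $\psi_{\omega+\mu}=(1\otimes\iota^*)(\psi_\omega\otimes1)\iota$, since both sides have the same leading coefficient. So we must consider $\tr_{V_\omega\otimes V_\mu}((X\otimes1)\iota\iota^*)$ for a fixed matrix $X$.

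For every weight $\eta\neq\omega$ of $V_\omega$, the number $m_\eta=2(\mu+\rho,\omega-\eta)+|\omega|^2-|\eta|^2$ is positive. If $Z$ denotes the left hand side of (\ref{eq:RR}), then
\[
\iota\iota^*\prod\nolimits_{\eta\neq\omega}(1-q^{m_\eta})=\prod\nolimits_{\eta\neq\omega}(Z-q^{m_\eta})\;.
\]
By the claim, the trace of $X\otimes1$ against the right hand side is an exponential polynomial in $\mu$. The left hand side shows that it is polynomially bounded, so it lies in $\E[\mu]$. Finally, $(1-q^{m_\eta})^{-1}\in\E$.
\end{proof}

%%% ======================================================================
\section{A spectral triple for $S^{2n}_q$.}\label{sec:sph}

In this section $G=\mathrm{Spin}(2n+1)$, $n\geq1$. The $*$-algebra $\A=\A(S_q^{2n})$ of~\cite{FRT} (see also~\cite{HL,DDL}) is generated by $x_0=x_0^*,x_1,\dots,x_n$, with relations
\begin{gather*}
x_ix_j=q^2x_jx_i\quad(i<j)\;,\qquad x_i^*x_j=q^2x_jx_i^*\quad(i\neq j)\;,\\
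[x_j^*,x_j]=(1-q^4)\sum\nolimits_{i<j}x_ix_i^*\;,\qquad\sum\nolimits_ix_ix_i^*=1\;.
\end{gather*}
For $n=1$ the generators of~\cite{DD} are $a=x_1$ and $b=q^2x_0$. We use the following known facts~\cite{FRT,KS}. The algebra $\A$ is a $U_q$-module $*$-algebra. The $x_i,x_i^*$ are a weight basis of the vector representation $W=V_\epsilon$, with $x_n=v_\epsilon$ and $W[0]=\C x_0$. Moreover $\A\simeq\bigoplus_{l\in\NN}V_{l\epsilon}$, with highest weight vectors $x_n^l$.

Setting $x_n=e^{i\theta}$ and $x_i=0$ for $i<n$ defines the restriction $a\mapsto a|_{S^1}$ to the equator. Let $\chi$ be the character given by $\theta=0$. Then $a\mapsto\chi(\,\cdot\triangleright a)$ embeds $\A$ in $\A(G_q)$, because $\chi(x_n^l)\neq0$. So the Haar state gives an invariant scalar product on $\A$.

Let $V_\varpi$ be the spin representation and $V^l=V_{l\epsilon+\varpi}$. Let $\HH$ be the completion of
\[
\A\otimes V_\varpi\simeq\bigoplus\nolimits_{l\in\NN}(V^l\oplus V^l)\;,
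\]
on which $\A$ acts by left multiplication, boundedly by the last relation. We call $l$ the \emph{level}. Let $\Pi$ be the unitary induced by the automorphism $x_i\mapsto-x_i$. The endomorphisms of $\A\otimes V_\varpi$ commuting with $\A$ and $U_q$ form a $*$-algebra, isomorphic as a vector space to $\mathrm{Hom}(V_\varpi,\A\otimes V_\varpi)$. It is spanned by $1$ and by an element which anticommutes with $\Pi$, coming from $V_\varpi\subset W\otimes V_\varpi$. The square of this element commutes with $\Pi$ and so is a scalar. We can therefore rescale it to a selfadjoint unitary $\gamma$. The eigenspaces $\HH_\pm$ of $\gamma$ are exchanged by $\Pi$, hence each contains every $V^l$ once. On level $l$ we define
\[
F=(-1)^l\,\Pi\;,\qquad D=(l+n)F\;.
\]
Since $\dim V^l=2^n\binom{l+2n-1}{l}$, the operator $D$ is isospectral to the Dirac operator of the round sphere $S^{2n}$. For $n=1,2$ one recovers the triples of~\cite{DLPS,DDL}.

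\subsection{An approximate representation}

Call an operator \emph{negligible} if it changes the level by a bounded amount and its norm on level $l$ decays exponentially in $l$. We write $\equiv$ for equality modulo such operators. Each $x\in W$ is a sum $x^++x^0+x^-$ of parts changing the level by $1,0,-1$. By construction $F$ commutes with $x^\pm$ and anticommutes with $x^0$.

\begin{lem}\label{lem:appr}
For $x\in W$ let $L(x)=\iota^*(x\otimes\cdot\,):V^l\to V^{l+1}$, acting on $\HH_+$ and carried to $\HH_-$ by $F$. With suitable phases for the highest weight vectors, $x^+\equiv L(x)$, $x^0\equiv0$ and $x^-\equiv L(x^*)^*$.
\end{lem}
\begin{proof}
Put $y=\sum_{i<n}x_ix_i^*$. Then $0\leq y\leq1$, $x_nx_n^*=1-y$ and $x_n^*x_n=1-q^4y$. It follows that $yx_n=q^4x_ny$ and
\[
(x_n^*)^lx_n^l=\prod\nolimits_{k=1}^l(1-q^{4k}y)\geq\prod\nolimits_{k\geq1}(1-q^{4k})>0\;.
\]
Let $v_0\in\HH_+$ be a unit highest weight vector of level zero. On level $l$ choose $v_l=x_n^lv_0/\|x_n^lv_0\|$. Then $x_nv_l=c_lv_{l+1}$ with $c_l>0$ and $1-q^{4l+4}\leq c_l^2\leq1$. The maps $x\otimes v\mapsto x^+v$ and $x\otimes v\mapsto x^0v$ are intertwiners on $W\otimes V^l$. The first is therefore $c_l\iota^*$. The adjoint of the second has a leading coefficient of norm proportional to $|\langle v_l,x_0v_l\rangle|$. This is $O(q^{2l})$, since $x_0x_n^l=q^{2l}x_n^lx_0$. So $x^0\equiv0$ by Corollary~\ref{cor:frame}(i). Finally, $x^-$ is the adjoint of $(x^*)^+$.
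\end{proof}

With $\delta=[|D|,\,\cdot\,]$ we have $\delta(x^\pm)=\pm x^\pm$, $[F,x]\equiv0$ and $[D,x]\equiv F\delta(x)$. Hence $(\A,\HH,D)$ is a regular even spectral triple, and $[F,a]$ is traceclass for all $a\in\A$. Modulo negligible operators, the algebra $\B$ of Appendix~\ref{app:A} contains $L(x)\equiv\frac12(\delta^2+\delta)(x)$ and $L(x)^*$, and it is contained in the algebra generated by these operators and $F$.

\subsection{The dimension spectrum}

\begin{thm}\label{thm:sph}
The dimension spectrum of $(\A(S_q^{2n}),\HH,D)$ is simple and equal to $\{1,2,\dots,2n\}$. For $a\in\A$,
\[
\Res_{s=2n}\zeta_a(s)=\frac{2^{n+1}}{(2n-1)!}\int_0^{2\pi}a|_{S^1}\,\frac{\de\theta}{2\pi}\;.
\]
\end{thm}
\begin{proof}
Both $L(x)^*$ and $L(x)$ have the form $(g\otimes1)\psi$ with $\psi$ admissible. For $L(x)^*$ take $\psi=\iota$. For $L(x)$ take $\psi=(1\otimes\iota^*)(R\otimes1)$, where $R\in W\otimes W$ is a nonzero invariant vector; its leading coefficient is the constant $(1\otimes v_\epsilon^\dagger)R$. Let $\tr_l$ be the trace over level $l$. By Corollary~\ref{cor:frame}(ii) and Proposition~\ref{prop:trace}, for every $T\in\B$ there is a polynomial $p_T$ such that $\tr_lT-p_T(l+n)$ decays exponentially. Since $T$ is bounded, $\deg p_T\leq2n-1$. If $p_T(t)=\sum p_kt^k$, then
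\[
\zeta_T(s)=\sum\nolimits_{k=0}^{2n-1}p_k\,\zeta(s-k)+\text{entire function}\;,
\]
where $\zeta$ is the Riemann zeta function.

Let $(w_j)$ be an orthonormal basis of $W$. On all positive levels $\sum_jL(w_j)L(w_j)^*=\iota^*\iota=1$. Hence $\tr_l\sum_jL(w_j)^*TL(w_j)=\tr_{l+1}T$, and the space of the polynomials $p_T$ is stable under $t\mapsto t+1$. It contains $p_1$, of degree $2n-1$. Taking differences, it contains all polynomials of degree $\leq2n-1$. So all the $2n$ poles occur.

The functional $\tau(a)=\Res_{s=2n}\zeta_a(s)=\lim_ll^{1-2n}\tr_la$ is positive. It is a trace, because $\tr_l(ab)=\tr_{l+k}(ba)$ whenever $b$ shifts the level by $k$. From $\tau(x_nx_n^*)=\tau(x_n^*x_n)$ we get $\tau(y)=0$. By the Cauchy--Schwarz inequality $\tau$ factors through $a\mapsto a|_{S^1}$. It vanishes on elements of nonzero weight, and $\tau(1)=2^{n+1}/(2n-1)!$.
\end{proof}

\subsection{Non-triviality of the Chern character}

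Consider the elements of $\mathrm{End}(V_\varpi)\otimes\A$ whose action on $V_\varpi\otimes\A$ commutes with $U_q$. They correspond to the intertwiners $V_\varpi\to V_\varpi\otimes\A$, and they commute with $U_q$ on $V_\varpi\otimes\HH$ too. The argument used for $\gamma$ gives among them a selfadjoint unitary $u\in\mathrm{End}(V_\varpi)\otimes W$. Let $e=(1+u)/2$.

\begin{prop}
The index of $eFe:e(V_\varpi\otimes\HH_+)\to e(V_\varpi\otimes\HH_-)$ is $\pm1$.
\end{prop}
\begin{proof}
The operator is Fredholm and equivariant, and the isotypic components have finite dimension. Since $\Pi u\Pi=-u$, the index is the sum of the traces of $u$ on the isotypic components of $V_\varpi\otimes\HH_+$. The module $V_\varpi$ is minuscule, and its weights come in pairs $\eta,\eta-\epsilon$. So the trivial module occurs once, and contributes $\pm1$. Any other module which occurs is some $V_{l\epsilon+\varpi+\eta}$, with one copy on level $l$ and one on level $l+1$. It is enough to show that $u$ does not preserve the first copy, for then its trace on the component is zero.

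Let $\xi$ be the highest weight vector of the first copy, and $u_n$ the coefficient of $x_n$ in $u$. The part of $u\xi$ on level $l+1$ has leading coefficient $c_lu_n\lc(\xi)$. Now $\chi(u)=u_n+u_n^*$ is unitary, while $u_n^*$ raises weights by $\epsilon$ and hence kills $\lc(\xi)\in V_\varpi[\eta]$. Therefore $u_n\lc(\xi)\neq0$.
\end{proof}

\subsection{Local index formula}

\begin{prop}
The cocycle of Theorem~\ref{thm:CM} has $\varphi_m=0$ for $m>0$, and $\varphi_0(a)=\frac12\tr(\gamma F[F,a])$.
\end{prop}
\begin{proof}
For $T\in\B$ we have $FTF\equiv T$, so $\tr_l(\gamma T)=\frac12\tr_l(\gamma F[F,T])$ decays exponentially. Thus $\tr(\gamma T|D|^{-s})$ is entire. In (\ref{eq:CM}) only the pole of $\Gamma(z)$, for $m=0$, can contribute.
\end{proof}

%%% ======================================================================
\section{The spectral triple for $G_q$.}\label{sec:G}

We return to a general $G$. Choose root vectors $e_\alpha$ and $f_\alpha=e_\alpha^*$ in $\g$ with $(e_\alpha,f_\alpha)=1$; sums over $\alpha$ run over the positive roots. Let $\Omega\in\g\otimes\g$ be dual to the invariant form, and let $\hbar=\log q/\pi i$, a nonzero imaginary number. On a triple tensor product of $G$-modules put $A=\Omega_{12}$ and $B=\Omega_{23}$. The equation
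\begin{equation}\label{eq:KZ}
\Xi'(z)=\hbar\Bigl(\frac Az+\frac B{z-1}\Bigr)\Xi(z)\;,\qquad0<z<1\;,
\end{equation}
has solutions $\Xi_0\sim z^{\hbar A}$ at $0$ and $\Xi_1\sim(1-z)^{\hbar B}$ at $1$. The Drinfeld associator is $\Phi=\Xi_1^{-1}\Xi_0$. We take the following from~\cite{NT}.

\begin{itemize}
\item[(a)] The classical and the quantum module $V_\lambda$ can be realized on the same Hilbert space. There is a unitary twist $\F$, carrying the classical coproduct $\Delta_0$ to $\Delta$, with $\RR=\F_{21}q^\Omega\F^*$ and $\Phi=(1\otimes\Delta_0)(\F^*)(1\otimes\F^*)(\F\otimes1)(\Delta_0\otimes1)(\F)$.
\item[(b)] Let $\Sp$ be an irreducible module over the Clifford algebra of $\g$, with $*$-preserving Clifford map $\cl$. As a $G$-module it is a multiple of $V_\rho$. The classical Dirac element is $\mathcal D=-(1\otimes\cl)(\Omega)+1\otimes b$, with $b\in\mathrm{End}_G(\Sp)$. On $\HH=L^2(G_q)\otimes\Sp=\bigoplus V_\lambda^*\otimes V_\lambda\otimes\Sp$ put $D=1\otimes\F\mathcal D\F^*$. Then $(\A(G_q),\HH,D)$ is an isospectral spectral triple, graded by the chirality $\gamma$ of $\Sp$ when $d$ is even. On a copy of $V_\mu$ in $V_\lambda\otimes\Sp$,
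\begin{equation}\label{eq:D2}
D^2=\tfrac12|\lambda+\rho|^2+\tfrac12|\mu+\rho|^2-\tfrac14|\rho|^2\;.
\end{equation}
\item[(c)] If the identifications in (a) are changed by unitaries $v$, and $\F$ is replaced by $(v\otimes v)\F\Delta_0(v^*)$, the triple is replaced by a unitarily equivalent one.
\end{itemize}

We fix any such $\F$. By (c) we may assume that the classical and quantum weight spaces agree. Then $\F$ multiplies $v_\lambda\otimes v_\mu$ by a phase. By (a) these phases form a symmetric $2$-cocycle on the free abelian monoid $P_+$, hence a coboundary. Using (c) with central $v$, we may assume that $\F(v_\lambda\otimes v_\mu)=v_\lambda\otimes v_\mu$.

From now on $\nu$ is a weight of $\Sp$ and $\mu=\lambda+\nu$. The Hilbert space is the orthogonal sum of the blocks
\[
\HH(\lambda,\nu)=V_\lambda^*\otimes M(\lambda,\nu)\otimes V_\mu\;,\qquad M(\lambda,\nu)=\mathrm{Hom}_{U_q}(V_\mu,V_\lambda\otimes\Sp)\;,
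\]
and $D$ acts on the middle factor. Both $a$ and $[D,a]$ are finite sums of bounded operators each of which, for fixed $\eta,\nu,\nu'$, maps the blocks $\HH(\lambda,\nu)$ to $\HH(\lambda+\eta,\nu')$ and kills the others. By (\ref{eq:D2}), $\delta$ multiplies such an operator by a bounded function of $\lambda$. So the triple is regular.

\subsection{The action on the multiplicity spaces}

Given intertwiners $\phi:V_{\lambda'}\to W\otimes V_\lambda$ and $\psi:V_{\mu'}\to W\otimes V_\mu$, define
\[
\Theta(\phi,\psi):M(\lambda,\nu)\to M(\lambda',\mu'-\lambda')\;,\qquad\Theta(\phi,\psi)x=(\phi^*\otimes1)(1\otimes x)\psi\;.
\]
Matrix coefficients multiply by the tensor product. Inserting $\sum\phi\phi^*=1$ and $\sum\psi\psi^*=1$, we see that the matrix coefficient $a$ given by $g\in W^*$ and $w\in W$ acts as
\begin{equation}\label{eq:act}
a(f\otimes x\otimes v)=\sum_{\phi,\psi\in\mathfrak F_W}(g\otimes f)\phi\;\otimes\;\Theta(\phi,\psi)x\;\otimes\;\psi^*(w\otimes v)\;.
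\end{equation}
We call $\lc(x)\in\Sp[\nu]$ the \emph{quantum coordinate} of $x\in M(\lambda,\nu)$.

\begin{lem}\label{lem:6j}
Let $\phi,\psi$ be admissible. In quantum coordinates, $\Theta(\phi,\psi)$ is a combination, with coefficients in $\E$, of words in the operators $q^{\lambda_i}E_i$ and $q^{\lambda_i}F_i$ on $\Sp$. For $\phi,\psi\in\mathfrak F_W$ it converges exponentially to $\delta_{\phi\psi}$ in the bulk.
\end{lem}
\begin{proof}
By (\ref{eq:exp}), $\lc(\Theta(\phi,\psi)x)$ is an $\E$-linear combination of the vectors
\[
q^{(\lambda,\beta_J+\beta_{J'})}\,\bigl(v_\lambda^\dagger\tilde F_J^*\otimes1\bigr)\,\Delta(\tilde F_{J'})\,xv_\mu\;.
\]
Expand $\Delta(\tilde F_i)=\tilde F_i\otimes K_i+q^{\lambda_i/2}K_i^{-1}\otimes F_i$. In the first leg move the $\tilde F_i$ to the left, where $v_\lambda^\dagger$ kills them. The remaining $\tilde E_i\otimes1$ act on weight components of $xv_\mu$, and $\Delta(E_i)xv_\mu=0$ turns them into constant multiples of $1\otimes E_i$. By (\ref{eq:resc}) all the coefficients produced are in $\E$. Each index $i$ of $J$ or $J'$ gives at most one letter $E_i$ or $F_i$ acting on $\lc(x)$, and the prefactor supplies $q^{\lambda_i}$ for it. In the bulk only $J=J'=\emptyset$ survives, with coefficient $\langle\lc(\phi),\lc(\psi)\rangle$.
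\end{proof}

Conversely, following~\cite{KL,NT2}, the letters themselves are of the form $\Theta$. For $\lambda_i>0$ the module $V_{\lambda+\omega_i-\alpha_i}$ occurs once in $V_{\omega_i}\otimes V_\lambda$. By (\ref{eq:hw}), an isometric embedding $\tau_i=\tau_{i,\lambda}$ sends its highest weight vector to
\[
k_1\,F_iv_{\omega_i}\otimes v_\lambda+k_2\,q^{3\lambda_i/2}\,v_{\omega_i}\otimes F_iv_\lambda\;.
\]
Here and in the next formula the $k_j$ and their inverses belong to $\E$, on the set where $\tau_i$ is defined. The computation in the last proof gives, in quantum coordinates,
\begin{equation}\label{eq:EF}
\Theta(\iota,\iota)=1\;,\qquad\Theta(\iota,\tau_i)=k_3\,q^{\lambda_i}F_i\;,\qquad\Theta(\tau_i,\iota)=k_4\,q^{\lambda_i}E_i\;.
\end{equation}

\subsection{The associator as a symbol}

If $\xi$ is a classical highest weight vector in $V_\lambda\otimes W$, then
\begin{equation}\label{eq:cl}
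\lc\bigl((f_\alpha\otimes1)\xi\bigr)=0\;,\quad
\lc\bigl((e_\alpha\otimes1)\xi\bigr)=-e_\alpha\lc(\xi)\;,\quad
\|\xi\|\leq C\|\lc(\xi)\|\;,
\end{equation}
with $C$ independent of $\lambda$. For the inequality, let $\xi_\beta$ be the part of $\xi$ in $V_\lambda[\lambda-\beta]\otimes W$. The Casimir element gives $n_\beta\|\xi_\beta\|^2=2\sum_\alpha\|(e_\alpha\otimes1)\xi_\beta\|^2=2\sum_\alpha\|(1\otimes e_\alpha)\xi_{\beta-\alpha}\|^2$, and one argues by induction on $\beta$.

\begin{prop}\label{prop:KZ}
Let $W$ be irreducible. There is $\hat\Phi\in\Sy^0\otimes\mathrm{End}(W\otimes\Sp)$ such that $\lc(\Phi^{-1}\xi)=\hat\Phi(\lambda)\lc(\xi)$ for all $\lambda\in P_+$ and all classical highest weight vectors $\xi\in W\otimes V_\lambda\otimes\Sp$.
\end{prop}
\begin{proof}
The operator $\sum f_\alpha e_\alpha$ is scalar on each weight space of $W$ and of $\Sp$. So, by (\ref{eq:cl}), $A$ and $B$ act on leading coefficients as
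\begin{equation}\label{eq:AB}
A=\sum_\eta a_\eta\,p_\eta\otimes1-\sum_\alpha f_\alpha\otimes e_\alpha\;,\qquad
B=\sum_\nu b_\nu\,1\otimes p_\nu-\sum_\alpha e_\alpha\otimes f_\alpha\;,
\end{equation}
where $p_\eta,p_\nu$ are the weight projections, $a_\eta=(\lambda,\eta)+\text{const}$ and $b_\nu=(\lambda,\nu)+\text{const}$. The operator $N=\Omega_{13}$ acts by a constant matrix.

The matrix $A$ is triangular, so its resolvent is a finite Neumann series. Taking residues, on each set of $\lambda$ where the pattern of coincidences among the $a_\eta$ is fixed, the Riesz projections of $A$ are polynomials in the inverses of the nonzero differences $a_\eta-a_{\eta'}$. Assign each projection to the first $\eta$, in some fixed order, with that eigenvalue, and assign zero to the other $\eta$. We get matrices $P_\eta$ with entries in $\Sy^0$. On the subspace of leading coefficients $A$ is diagonalizable, since it represents a selfadjoint operator. So we may replace $A$ by $\sum a_\eta P_\eta$, and similarly for $B$.

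On highest weight vectors of a given weight, $A+B+N$ is a scalar $c$. Put $z(t)=e^t/(1+e^t)$ and $\Xi=(1-z)^{\hbar c}Y$. Then (\ref{eq:KZ}) becomes $\dot Y=\hbar(A+z(t)N)Y$. Let $Y_A$ be the value at $t=0$ of the solution asymptotic to $e^{\hbar tA}$ at $-\infty$, and define $Y_B$ in the same way. The symmetry $z\leftrightarrow1-z$ gives $\Phi^{-1}=Y_A^{-1}Y_B$. The determinant of $Y_A$ on $W\otimes\Sp$ is the constant $2^{\hbar\tr N}$. It therefore suffices to show that $Y_A$ has entries in $\Sy^0$, the case of $Y_B$ being the same.

The Dyson series is
\begin{equation}\label{eq:Dy}
Y_A=\sum_{k\geq0}\hbar^k\sum_{\eta_1,\dots,\eta_k,\eta}I_k(a_{\eta_1}-a_\eta,\dots,a_{\eta_k}-a_\eta)\,P_{\eta_1}N\cdots P_{\eta_k}NP_\eta\;,
\end{equation}
where
\[
I_k(b)=\int_{[0,\infty)^k}e^{\hbar\,b\cdot u}g_k(u)\,\de u\;,\qquad g_k(u)=\prod_{j=1}^kz(-u_1-\dots-u_j)\;.
\]
For $\hat g(b)=\int_0^\infty e^{\hbar bu}g(u)\,\de u$, two integrations by parts give
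\[
(1+b^2)\,\partial_b\hat g=\hbar\,\widehat{ug}+\hbar^{-1}\widehat{(ug)''}-\hbar^{-1}\int_0^\infty g'(u)\,\de u\;.
\]
The left hand side is the derivative with respect to $\arctan b$. Since $\hbar$ is imaginary, a derivative of $I_k$ of order $m$ in the variables $\arctan b_j$ is thus bounded by
\[
C_m\max_{|\sigma|\leq2m}\int(1+u_1+\dots+u_k)^m\,|\partial^\sigma g_k|\,\de u\;\leq\;C_m'\,k^{2m}\,2^k/k!\;.
\]
For the last step use $z(t)\leq e^t$ and $|z^{(j)}(t)|\leq C_je^t$. At most $2m$ factors of $g_k$ are differentiated, and $\int\prod e^{t_j/2}=2^k/k!$ over $t_k<\dots<t_1<0$.

The number of terms of order $k$ in (\ref{eq:Dy}) grows only exponentially. Regard the $\arctan(a_{\eta'}-a_\eta)$ and the entries of the $P_\eta$ as independent variables, the latter in a bounded set. Then the series converges uniformly with all its derivatives, and defines a function smooth up to the boundary. Hence $Y_A$ has entries in $\Sy^0$.
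\end{proof}

For $\omega\in P_+$ and $W=V_\omega$, let $M_\omega(\lambda)\in\mathrm{End}(\Sp)$ be the compression of $\hat\Phi(\lambda)$ to $v_\omega\otimes\Sp$. Let $C_\alpha$ be the operator $f_\alpha e_\alpha$ on $\Sp$.

\begin{lem}\label{lem:M}
In the bulk,
\begin{equation}\label{eq:M}
M_\omega(\lambda)=1+\hbar\sum_\alpha\frac{(\omega,\alpha)}{(\lambda,\alpha)}\,C_\alpha+O(|\lambda|^{-2})\;.
\end{equation}
\end{lem}
\begin{proof}
Call $C$ the sum over $\alpha$ in (\ref{eq:M}). In the bulk every vector of $W\otimes\Sp$ is a leading coefficient. We work on $(W\otimes\Sp)[\omega+\nu]$, split into the top block $v_\omega\otimes\Sp[\nu]$ and its orthogonal complement. Equation (\ref{eq:KZ}) reads $z(1-z)\Xi'=\hbar H(z)\Xi$, with $H=(1-z)A-zB$. By (\ref{eq:AB}), $H$ is a diagonal matrix plus
\[
z\sum e_\alpha\otimes f_\alpha-(1-z)\sum f_\alpha\otimes e_\alpha\;.
\]
The diagonal entry is $h(z)=(1-z)a_\omega-zb_\nu$ on the top block, and $h(z)-(\lambda,\omega-\eta)+O(1)$ where the first leg has weight $\eta$. So the top block is separated from the rest by a gap of order $|\lambda|$.

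Perturbation theory gives a matrix $U(z)$, with $U-1$ block off-diagonal and $O(|\lambda|^{-1})$, such that $U^{-1}HU$ is block diagonal. Since $e_\alpha f_\alpha v_\omega=(\omega,\alpha)v_\omega$, the top block of $U^{-1}HU$ is $h(z)-z(1-z)C+O(|\lambda|^{-2})$. These estimates are uniform on a complex neighbourhood of $[0,1]$, where everything is holomorphic in $z$. At $z=0,1$ the matrix $H$ is block triangular, so the top block of $U^{-1}HU$ is exactly $h$. The error is therefore $O(z(1-z)|\lambda|^{-2})$.

The equation for $U^{-1}\Xi$ is the block diagonal one, perturbed by $-U^{-1}U'$. This perturbation has off-diagonal blocks $O(|\lambda|^{-1})$ and diagonal blocks $O(|\lambda|^{-2})$. The propagator of (\ref{eq:KZ}) is unitary on highest weight vectors, hence uniformly bounded on leading coefficients by (\ref{eq:cl}). By Gronwall's inequality the block diagonal propagator is uniformly bounded too. Duhamel's formula shows that the two differ by $O(|\lambda|^{-1})$ off the diagonal and by $O(|\lambda|^{-2})$ on it. The factors $U(0)$ and $U(1)$ produce errors of the same form.

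The scalar $h$ has the solution $z^{\hbar a_\omega}(1-z)^{\hbar b_\nu}$ and does not contribute to $\Phi$. Hence $\Phi$ has off-diagonal blocks $O(|\lambda|^{-1})$ and top block $1-\hbar C+O(|\lambda|^{-2})$. As $\Phi^{-1}$ is uniformly bounded, inversion gives (\ref{eq:M}).
\end{proof}

\subsection{Meromorphic continuation}

For $x\in M(\lambda,\nu)$, the map $\F^*x$ is a classical intertwiner. We call $\lc(\F^*x)$ the \emph{classical coordinate} of $x$. By (\ref{eq:cl}), in classical coordinates
\begin{equation}\label{eq:Dcl}
D=-\cl(\lambda)+\text{a constant matrix}\;.
\end{equation}
Let $\Gamma_\lambda$ be the map from classical to quantum coordinates. It is a weight preserving isomorphism between two subspaces of $\Sp$, both equal to $\Sp$ when all $\lambda_i$ are large. By Corollary~\ref{cor:frame}(i) and (\ref{eq:cl}), $\Gamma_\lambda$ and $\Gamma_\lambda^{-1}$ are uniformly bounded. We do not claim that $\Gamma_\lambda$ is a symbol; the next statement is what we need.

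\begin{prop}\label{prop:gauge}
There are unitary characters $\theta_\lambda$ of the root lattice, $\lambda\in P_+$, with the following property. For all admissible $\phi,\psi$ and all $\eta\in P$, the matrix in classical coordinates of
\[
\Theta(\phi,\psi):M(\lambda+\eta,\nu)\to M(\lambda+\eta',\nu')
\]
is $\theta_\lambda(\nu'-\nu)$ times a symbol in $\lambda$.
\end{prop}
\begin{proof}
For classical intertwiners $\phi^\circ,\psi^\circ,x^\circ$, the formula for $\Phi$ in (a) gives
\begin{equation}\label{eq:tw}
\Theta(\F\phi^\circ,\F\psi^\circ)\,\F x^\circ=\F\,(\phi^{\circ*}\otimes1)\,\Phi^{-1}(1\otimes x^\circ)\psi^\circ\;.
\end{equation}
Let $\iota^\circ,\tau_i^\circ$ be the classical versions of $\iota,\tau_i$. By our normalization $\F\iota^\circ=\iota$. So (\ref{eq:tw}) and $\Theta(\iota,\iota)=1$ give, on the domain of $\Gamma_\lambda$,
\begin{equation}\label{eq:diff}
\Gamma_{\lambda+\omega}^{-1}\Gamma_\lambda=M_\omega(\lambda)\qquad(\omega\in P_+)\;.
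\end{equation}
There $M_\omega$ is uniformly bounded below, and the projection onto this domain has entries in $\E$. Hence $M_\omega$, restricted to it, has a left inverse $(M_\omega^*M_\omega)^{-1}M_\omega^*$ with entries in $\Sy^0$.

Fix a strictly dominant $\kappa$ so large that $\Gamma_{\lambda+\kappa}$ and all the $\Gamma_{\lambda+\kappa-\nu}$ are defined on the whole of $\Sp$, for every $\lambda\in P_+$. Write $\Gamma=\Gamma_{\lambda+\kappa}$. Comparing $\kappa$ and $\eta$ with a larger weight through (\ref{eq:diff}), we see that $\Gamma^{-1}\Gamma_{\lambda+\eta}$ is a symbol, and has a left inverse which is a symbol, for every $\eta\in P$.

Define $\theta_\lambda$ by $\F\tau^\circ_{i,\lambda+\kappa}=\theta_\lambda(\alpha_i)\,\tau_{i,\lambda+\kappa}$. By Lemma~\ref{lem:6j} and the last paragraph, it remains to show that
\begin{equation}\label{eq:letters}
\theta_\lambda(\alpha_i)\,\Gamma^{-1}q^{\lambda_i}F_i\,\Gamma\qquad\text{and}\qquad\theta_\lambda(-\alpha_i)\,\Gamma^{-1}q^{\lambda_i}E_i\,\Gamma
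\end{equation}
are symbols. The image of the highest weight vector under $\tau^\circ_{i,\lambda}$ is a symbol times
\[
f_{\alpha_i}v_{\omega_i}\otimes v_\lambda-(d_i/\lambda_i)\,v_{\omega_i}\otimes f_{\alpha_i}v_\lambda\;.
\]
Take $\phi^\circ,\psi^\circ\in\{\iota^\circ,\tau_i^\circ\}$. By (\ref{eq:cl}), the maps $x^\circ\mapsto(1\otimes x^\circ)\psi^\circ$ and $\phi^{\circ*}\otimes1$ act on leading coefficients by symbols. By Proposition~\ref{prop:KZ}, the operator in (\ref{eq:tw}) is then a symbol in classical coordinates. Apply this to $(\iota^\circ,\tau_i^\circ)$ on $M(\lambda+\kappa-\nu,\nu)$, and to $(\tau_i^\circ,\iota^\circ)$ on $M(\lambda+\kappa,\nu)$. In both cases $\tau_i^\circ$ is taken at the weight $\lambda+\kappa$, so (\ref{eq:EF}) gives (\ref{eq:letters}) on $\Sp[\nu]$.
\end{proof}

\begin{thm}\label{thm:mer}
For every $T\in\B$, and for every $T\in\gamma\B$ when $d$ is even, $\zeta_T$ extends meromorphically to $\C$. Its poles are integers $\leq d$ and have order at most $r$.
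\end{thm}
\begin{proof}
The operator $T$ is a sum of words in matrix coefficients, $D$, $|D|$ and $\gamma$. Insert (\ref{eq:act}). The trace over $\HH(\lambda,\nu)$ becomes a finite sum over closed paths of blocks, with an index set independent of $\lambda$. Each term is a product of four factors.

Two of them are the traces over $V_\lambda^*$ and $V_\mu$. They are symbols by Corollary~\ref{cor:frame}(ii) and Proposition~\ref{prop:trace}. The third is the trace over $M(\lambda,\nu)$ of a word in the operators $\Theta(\phi,\psi)$, $D$ and $\gamma$. We compute it in classical coordinates, where $\gamma$ is constant. It is a symbol by (\ref{eq:Dcl}) and Proposition~\ref{prop:gauge}, because the phases $\theta_\lambda$ cancel along a closed path. The fourth is a product of eigenvalues of $|D|$. By (\ref{eq:D2}), each of these is the square root of $|\lambda|^2$ plus an affine function.

So Proposition~\ref{prop:sum}(i) applies. There are no poles with $\mathrm{Re}\,s>d$, since $T$ is bounded.
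\end{proof}

\subsection{The dimension spectrum}

Call an operator $Y$ \emph{invariant} if it preserves the blocks and acts only on their middle factors. Equivalently, $Y$ is given by $U_q$-endomorphisms $Y_V$ of $V\otimes\Sp$, natural in $V$. We say that $Y$ has \emph{order} $m$ and \emph{principal symbol} $\sigma$ if its matrix in classical coordinates has in the bulk an asymptotic expansion in smooth homogeneous functions of degrees $m,m-1,\dots$, beginning with $\sigma$. Thus $D$ and $|D|$ have order one, with principal symbols $-\cl(\lambda)$ and $|\lambda|$. For a real weight $\eta$ put
\[
\nabla_\eta\sigma=\partial_\eta\sigma-\hbar\sum_\alpha\frac{(\eta,\alpha)}{(\lambda,\alpha)}\,[C_\alpha,\sigma]\;.
\]
This is the Casimir connection.

\begin{lem}\label{lem:L}
There are linear maps $\LL_\eta$ on invariant operators such that:

\emph{(i)} $\LL_\eta Y\in\B$ if $Y=D$, $Y=|D|$, or $Y\in\B$ is invariant;

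\emph{(ii)} if $Y$ has order $m$ and principal symbol $\sigma$, then $\LL_\eta Y$ has order $m-1$ and principal symbol $\nabla_\eta\sigma$;

\emph{(iii)} the norm of $\LL_\eta^2|D|$ on $\HH(\lambda,\nu)$ is $O(|\lambda|^{-1})$, uniformly on $P_+$.
\end{lem}
\begin{proof}
Let $u_{jk}$ be the matrix coefficients of $W$ in an orthonormal weight basis. Let $\mathrm{tr}_W(X)=\sum\varrho_kX_{kk}$ be the normalized left quantum trace, the state for which $\mathrm{tr}_W\otimes1$ maps intertwiners to intertwiners. Put
\[
\PP_WY=\sum\nolimits_{j,k}\varrho_k\,u_{jk}^*Yu_{jk}\;,\qquad\LL_WY=\PP_WY-Y=\sum\nolimits_{j,k}\varrho_k\,u_{jk}^*[Y,u_{jk}]\;.
\]
Unitarity of $(u_{jk})$ gives $(\PP_WY)_V=(\mathrm{tr}_W\otimes1)(Y_{W\otimes V})$. So $\LL_WY$ is invariant, and (i) holds for $\LL_W$. Decomposing $W\otimes V_\lambda$ and $W\otimes V_\mu$, we get on $M(\lambda,\nu)$
\[
\PP_WY=\sum_{\phi,\psi\in\mathfrak F_W}\frac{\dim_qV_{\mu'}}{\dim_qW\,\dim_qV_\mu}\;\Theta(\phi,\psi)^*\,Y\,\Theta(\phi,\psi)\;,
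\]
where $V_{\mu'}$ is the domain of $\psi$ and $\dim_q$ is the quantum dimension.

In the bulk and in quantum coordinates we have, up to exponentially small errors: $\Theta(\phi,\psi)=\delta_{\phi\psi}$ by Lemma~\ref{lem:6j}; the scalar product of $M(\lambda,\nu)$ is independent of $\lambda$ by Corollary~\ref{cor:frame}(i); and $\dim_qV_{\mu+\eta}/\dim_qV_\mu=q^{-2(\rho,\eta)}$. In classical coordinates, with the same kind of error, this gives
\[
\PP_WY(\lambda)=\sum_\eta\pi_\eta\,M_\eta(\lambda)^{-1}Y(\lambda+\eta)M_\eta(\lambda)\;,\qquad
\pi_\eta=\frac{q^{-2(\rho,\eta)}\dim W[\eta]}{\dim_qW}\;.
\]
Here $M_\eta=\Gamma_{\lambda+\eta}^{-1}\Gamma_\lambda$. By (\ref{eq:diff}), writing $\eta$ as a difference of dominant weights, $M_\eta$ has a full expansion and satisfies (\ref{eq:M}) for all $\eta\in P$. Since $\sum\pi_\eta=1$, we get (ii) for $\LL_W$, with direction $\eta_W=\sum\pi_\eta\eta$.

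The vector $\eta_W$ is the gradient of $\log\chi_W$ at $h_0=-2\rho\log q$, where $\chi_W(h)=\tr_We^h$. The Jacobian of the fundamental characters is a nonzero multiple of the Weyl denominator~\cite{Ste}, and $h_0$ is strictly dominant. So the $\eta_W$ of the fundamental modules form a basis. We define $\LL_\eta$ as the corresponding linear combination of their $\LL_W$.

For (iii), note that on functions of $\lambda$ alone, and on functions of $\mu$ alone, $\PP_W$ is the Markov operator with kernel
\[
p(\lambda,\lambda')=\dim\mathrm{Hom}(V_{\lambda'},W\otimes V_\lambda)\,\frac{\dim_qV_{\lambda'}}{\dim_qW\,\dim_qV_\lambda}\;.
\]
Let $\mathsf A_\lambda(h)=\sum_w\det(w)\,e^{(w(\lambda+\rho),h)}$. Apply the Laplacian to the decomposition of $\chi_W\mathsf A_\lambda$ into the $\mathsf A_{\lambda'}$, and evaluate at $h_0$:
\[
\sum\nolimits_{\lambda'}p(\lambda,\lambda')\bigl(|\lambda'+\rho|^2-|\lambda+\rho|^2\bigr)=2\bigl(\eta_W,\operatorname{grad}\log\mathsf A_\lambda(h_0)\bigr)+\text{const}\;.
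\]
The number $e^{-(\lambda+\rho,h_0)}\mathsf A_\lambda(h_0)=\prod_\alpha(1-q^{2(\lambda+\rho,\alpha)})$ is bounded below, and $|\beta|e^{-(\beta,h_0)}$ is bounded on $Q_+$. So the gradient is $\lambda+O(1)$, uniformly on $P_+$. By (\ref{eq:D2}), $|D|=\frac12|\lambda+\rho|+\frac12|\mu+\rho|+O(|\lambda|^{-1})$. Moreover $\PP_W$ preserves bounds $O(|\lambda|^{-1})$, since the $u_{jk}$ shift $\lambda$ by bounded amounts. Hence
\[
\LL_\eta|D|=(\lambda,\eta)/|\lambda|+O(|\lambda|^{-1})
\]
uniformly. The first term changes by $O(|\lambda|^{-1})$ under bounded shifts, and (iii) follows.
\end{proof}

\begin{thm}\label{thm:sharp}
If $r\geq2$, the dimension spectrum of $(\A(G_q),\HH,D)$ is
\[
\Sigma=\{k\in\Z\;:\;k\leq d\}\;.
\]
There is an integer $s_0$ such that every integer $\leq s_0$ is a pole of order exactly $r$ of $\zeta_T$, for some $T\in\B$. If $r=2$ one can take $s_0=d-4$.
\end{thm}
\begin{proof}
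Let $\mathsf w(\lambda)=\prod_\alpha(\lambda,\alpha)/(\rho,\alpha)$. If an invariant operator has principal symbol $\sigma$, its trace over $\bigoplus_\nu\HH(\lambda,\nu)$ has the leading term $\mathsf w(\lambda)^2\tr_\Sp\sigma(\lambda)$ in the bulk. The degree of $\mathsf w^2$ is $d-r$.

\smallskip
\emph{Step 1: all the integers $\leq d$ occur.} Put $Y=(r-1)^{-1}\sum_\eta\LL_\eta^2|D|$, where $\eta$ runs over an orthonormal basis. Then $Y\in\B$ has principal symbol $|\lambda|^{-1}$ and is uniformly $O(|\lambda|^{-1})$. So the trace of $Y^k$ over $\bigoplus_\nu\HH(\lambda,\nu)$ is $O(|\lambda|^{d-r-k})$ everywhere, and is asymptotic to $\dim\Sp\cdot\mathsf w^2|\lambda|^{-k}$ in the bulk. Therefore $(s-d+k)\zeta_{Y^k}(s)$ has a positive limit as $s\downarrow d-k$, for every $k\in\NN$.

\smallskip
\emph{Step 2: symbols with poles on the walls.} From $[x,\cl(y)]=\cl([x,y])$ we get
\[
[C_\alpha,\cl(\eta)]=(\eta,\alpha)X_\alpha\;,\qquad X_\alpha=\cl(f_\alpha)e_\alpha-f_\alpha\cl(e_\alpha)=-X_\alpha^*\;.
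\]
Since $\sum C_\alpha$ is scalar on the weight spaces of $\Sp$, we have $\sum(\eta,\alpha)X_\alpha=0$. Hence $\nabla_\eta\cl(\lambda)=\cl(\eta)$, and $\LL_{\omega_1}\LL_{\omega_k}D\in\B$ has the selfadjoint principal symbol
\[
Z_k(\lambda)=\hbar\sum_\alpha\frac{(\omega_1,\alpha)(\omega_k,\alpha)}{(\lambda,\alpha)}\,X_\alpha\;.
\]
Number the simple roots so that $\alpha_1,\dots,\alpha_{r-1}$ is a path in the Dynkin diagram; this is possible in every type. Then $\beta_k=\alpha_1+\dots+\alpha_k$ is a root for all $k\leq r$. Put $L_k=(\lambda,\beta_k)$. Let $R_k$ be the set of positive roots whose support has largest index $k$, and $n_k=|R_k|$. The support of a root is connected, so for $k<r$ every root contributing to $Z_k$ is $\geq\beta_k$. On the whole open chamber we thus have
\begin{equation}\label{eq:bounds}
\|Z_k\|\leq C/L_k\quad(k<r)\;,\qquad\mathsf w\leq C\prod\nolimits_{k\leq r}L_k^{n_k}\;.
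\end{equation}
Along the curve $\lambda(t)=\sum t^k\omega_k$, as $t\to\infty$, the ratio $\mathsf w/\prod L_k^{n_k}$ has a positive limit, and
\[
L_kZ_k\longrightarrow z_k=\hbar\,d_k\sum\nolimits_{\alpha\in R_k}(\omega_1,\alpha)X_\alpha\;.
\]

\smallskip
\emph{Step 3: $z_1z_2\cdots z_{r-1}\neq0$.} The Lie algebra acts on $\Sp$ by quadratic elements of the Clifford algebra, so the $z_k$ are odd elements of degree at most three. A nonzero element of definite parity acts nontrivially on $\Sp$. It is therefore enough to show that the product of the cubic parts of the $z_k$ is nonzero in $\bigwedge\g$. We use a basis of $\g$ made of root vectors and Cartan elements. The cubic part of $X_\alpha$ consists of monomials of weight zero containing $e_\alpha$ or $f_\alpha$. Let
\[
\mathfrak m_j=e_{\beta_j}\wedge e_{\alpha_{j+1}}\wedge f_{\beta_{j+1}}\;,\qquad j=1,\dots,r-1\;.
\]
These $3(r-1)$ vectors are distinct. Looking at the coefficient of $\alpha_1$, one sees that the $\mathfrak m_j$ are the only cubic monomials of weight zero in them. Since $(\omega_1,\alpha_{j+1})=0$, the monomial $\mathfrak m_j$ can occur in $z_k$ only for $k=j$ or $k=j+1$. In $z_j$ it comes only from $f_{\beta_j}\cl(e_{\beta_j})$, and its coefficient is a nonzero multiple of $([f_{\beta_j},e_{\beta_{j+1}}],f_{\alpha_{j+1}})\neq0$. By triangularity, $\mathfrak m_1\wedge\dots\wedge\mathfrak m_{r-1}$ has a nonzero coefficient in the product.

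\smallskip
\emph{Step 4: poles of order $r$.} Being selfadjoint, $z_k$ is a linear combination of its powers with exponent greater than $n_k$. So there are $N_k>n_k$ with $z_1^{N_1}\cdots z_{r-1}^{N_{r-1}}\neq0$. Put $Z=Z_1^{N_1}\cdots Z_{r-1}^{N_{r-1}}$. The operator $\LL_{\beta_k}|D|$ has principal symbol $L_k/|\lambda|$. Hence some invariant $T\in\B$, of order $-2\sum N_k$, has principal symbol
\[
\sigma=Z^*Z\prod\nolimits_{k<r}(L_k/|\lambda|)^{2N_k-2n_k-1}\;.
\]
Let $s_0=d-2\sum N_k$ and $g_0=\mathsf w^2\,|\lambda|^{-s_0}\tr_\Sp\sigma$. This function is homogeneous of degree $-r$, and by (\ref{eq:bounds})
\[
0\leq g_0\leq\frac{C}{L_1\cdots L_r}\leq\frac{C}{\lambda_1\cdots\lambda_r}\;.
\]
By Step 2 and the choice of the $N_k$, the product $\lambda_1\cdots\lambda_rg_0$ has a positive limit along $\lambda(t)$. By Proposition~\ref{prop:sum}(ii), $\zeta_T$ has a pole of order $r$ at $s_0$. The operator $TY^k$ gives the same $g_0$ at $s_0-k$. For $r=2$ we have $n_1=1$ and can take $N_1=2$.
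\end{proof}

For example, on $SU_q(3)$, of dimension $8$, there is a double pole at $s=4$. The symbols $Z_k$ are proportional to $\log q$, in agreement with the fact that for $q=1$ all poles are simple.

\subsection{Local index formula}

\begin{cor}
For every $G$ and every $0<q<1$, the Chern character of $(\A(G_q),\HH,D)$ is represented by the residue cocycle (\ref{eq:CM}). The pole at $s=d$ is simple, and for $a\in\A(G_q)$
\[
\Res_{s=d}\zeta_a(s)=\Res_{s=d}\zeta_1(s)\cdot\int_{\mathbb T}a|_{\mathbb T}\;,
\]
where $\mathbb T\subset G_q$ is the maximal torus, with normalized Haar measure.
\end{cor}
\begin{proof}
Regularity and Theorem~\ref{thm:mer} are the hypotheses of Theorem~\ref{thm:CM}. For real $s>d$ we have $|\zeta_T(s)|\leq\|T\|\zeta_1(s)$, and $\zeta_1$ is the classical zeta function. So the pole is simple and the residue is a bounded positive functional. It is a trace, because $[a,|D|^{-s}]$ remains bounded in trace norm as $s\downarrow d$. The algebra $C(G_q)$ is of type I, and its finite dimensional irreducible representations are the points of $\mathbb T$~\cite{KoS}. Hence the residue is given by a measure on $\mathbb T$. Since $\zeta_a=0$ when $a$ has nonzero weight for left translations, this measure is invariant.
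\end{proof}

%%% ======================================================================
\appendix
\section{Generalities about zeta functions}\label{app:A}

Let $(\A,\HH,D)$ be a finitely summable spectral triple with $D$ invertible, and let $\delta=[|D|,\,\cdot\,]$. The triple is \emph{regular} if $\A$ and $[D,\A]$ lie in the domain of all the powers of $\delta$. We then denote by $\B$ the algebra generated by the operators $\delta^k(a)$ and $\delta^k([D,a])$, $k\in\NN$, and put $\zeta_T(s)=\tr(T|D|^{-s})$. If all the $\zeta_T$, $T\in\B$, extend meromorphically to $\C$, the union $\Sigma$ of their sets of poles is the \emph{dimension spectrum}. It is \emph{simple} if all the poles are simple. We need the index theorem in the form which allows multiple poles.

\begin{thm}[Connes--Moscovici~\cite{CM}, see also~\cite{Hig}]\label{thm:CM}
Let the triple be regular, with grading $\gamma$ if it is even and $\gamma=1$ if it is odd. Suppose that the $\zeta_T$, $T\in\B+\gamma\B$, are meromorphic on $\C$, with poles of bounded order in a fixed discrete set. For $m$ of the parity of the triple put
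\begin{multline}\label{eq:CM}
\varphi_m(a_0,\dots,a_m)=\sum_{k\in\NN^m}c_k\,\Res_{z=0}\,\Gamma\bigl(z+|k|+\tfrac m2\bigr)\\
\times\tr\bigl(\gamma a_0[D,a_1]^{(k_1)}\cdots[D,a_m]^{(k_m)}|D|^{-m-2|k|-2z}\bigr)\;,
\end{multline}
where $T^{(j)}$ is the $j$-fold commutator of $D^2$ with $T$, and
\[
c_k^{-1}=(-1)^{|k|}\prod\nolimits_{j=1}^mk_j!\,(k_1+\dots+k_j+j)\;.
\]
Then only finitely many terms are nonzero, and $(\varphi_m)$ is a $(b,B)$-cocycle which represents the Chern character (after multiplication by a universal constant in the odd case).
\end{thm}

%%% ======================================================================
\section{Sums of symbols over the dominant weights}\label{app:B}

Let $g(\lambda,s)$ be a finite sum of terms $f\,Q_1^{1/2}\cdots Q_k^{1/2}\,Q_0^{-s/2}$, where $f$ is a symbol and each $Q_j$ is $|\lambda|^2$ plus a real affine function. We omit the finitely many $\lambda$ at which some $Q_j\leq0$.

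\begin{prop}\label{prop:sum}
\emph{(i)} The sum $\sum_{\lambda\in P_+}g(\lambda,s)$ extends meromorphically to $\C$, with poles only at integers and of order at most $r$.

\emph{(ii)} Let $s_0\in\Z$. Suppose that $g(\lambda,s_0)=g_0(\lambda)+o(|\lambda|^{-r})$ in the bulk, with $g_0$ continuous and homogeneous of degree $-r$ on the open chamber. Suppose that $\lambda_1\cdots\lambda_rg_0$ is nonnegative and bounded, and has a positive limit along $\lambda(t)=\sum t^k\omega_k$ as $t\to\infty$. Then $s_0$ is a pole of order $r$.
\end{prop}
\begin{proof}
(i) We use the analogue of the Hepp sectors of renormalization theory. Subdivide the chamber into unimodular simplicial cones, on each of which none of the forms $\ell_j$ occurring in $g$ changes sign. Split the lattice points in the relative interior of each cone according to the order and the coincidences of their coordinates. Then $P_+\setminus\{0\}$ is a finite disjoint union of \emph{sectors}
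\[
\{x_1u_1+\dots+x_pu_p\;:\;1\leq x_1<\dots<x_p\;,\ x_k\in\Z\}\;,\qquad p\leq r\;,
\]
with linearly independent $u_k\in P_+$.

Put $y_1=1/x_1$ and $y_k=x_{k-1}/x_k$. A form which is not zero on the sector is $\pm(c_1x_1+\dots+c_kx_k)$, with $c_j\geq0$ and $c_k>0$. Its inverse is $\pm y_1\cdots y_k/(c_k+c_{k-1}y_k+\cdots)$, so its $\arctan$ is smooth on $[0,1]^p$. A polynomial of degree $m$ in $\lambda$ is $x_p^m$ times a polynomial in $y$. Also $Q_j/x_p^2$ is positive on the part of the cube where $y_1\cdots y_p=1/x_p$ is small. After a cutoff which affects finitely many $\lambda$, we thus have
\[
g(\lambda,s)=x_p^{m-s}H(y,s)\;,
\]
with $m\in\Z$ and $H$ smooth on $[0,1]^p$ with values in the entire functions of $s$.

Say that a sequence in a Fr\'echet space has \emph{type} $j$ if it has an asymptotic expansion $\sum a_{ki}\,x^k\log^ix$, over integers $k\leq k_0$ and $0\leq i\leq j$. Let $\mathbb F$ be a Fr\'echet space, and let $a(x)\in C^\infty([0,1],\mathbb F)$ have type $j$. We claim that
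\[
b(X)=\sum\nolimits_{1\leq x<X}a(x)(x/X)
\]
has type $j+1$, and that the coefficient of $X^{-n}\log^{j+1}X$ is $(j+1)^{-1}$ times the $n$-th Taylor coefficient of $a_{-1-n,j}$ at zero (and vanishes for $n<0$).

First, suppose $a(x)=O(x^{-N-2})$ in all seminorms. Expand to order $N$ in $v=x/X$, and extend the resulting sums over $x$ to infinity. This shows that $b(X)$ is a polynomial in $1/X$ up to $O(X^{-N})$. Next, let $a(x)=x^k\log^ix\cdot h$, and split $h(v)$ into a Taylor polynomial of high degree and a remainder $\tilde h$. A monomial $v^n$ gives $X^{-n}\sum_{x<X}x^{k+n}\log^ix$. By the Euler--Maclaurin formula this has type $i$, apart from a term $X^{-n}\log^{i+1}X/(i+1)$ when $k+n=-1$. The remainder gives a combination of the sums $X^k\log^{i-l}X\sum_{x<X}h_l(x/X)$, where $h_l(v)=v^k\tilde h(v)\log^lv$ has as many continuous derivatives on $[0,1]$ as we wish. The Euler--Maclaurin formula expands these Riemann sums in powers of $X$ to any prescribed order. This proves the claim.

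Apply the claim $p-1$ times, starting from $H(1/x_1,\,\cdot\,)$, which has type zero. The sum of $H$ over $x_1<\dots<x_{p-1}<x_p$, with $x_p$ fixed, then has type $p-1$ in $x_p$, with coefficients entire in $s$. The last sum produces integer translates of the derivatives of the Riemann zeta function of order less than $p$, and a remainder holomorphic in an arbitrarily large half plane. This proves (i).

(ii) Only sectors with $p=r$ contribute to the coefficient of $(s-s_0)^{-r}$. Following the highest logarithm through the iteration, the contribution of such a sector is the coefficient of $(x_1\cdots x_r)^{-1}$ in the formal expansion of $g(\lambda,s_0)$ at $y=0$. In other words, write
\[
x_1\cdots x_r\,g(\lambda,s_0)=y^{-n}\tilde H(y)\;,
\]
with $n\in\NN^r$ and $\tilde H$ smooth on the cube. The contribution is the Taylor coefficient of $y^n$ in $\tilde H$.

A dilation of $\lambda$ changes only $y_1$. Let $y'=(y_2,\dots,y_r)$ and $n'=(n_2,\dots,n_r)$. The hypothesis, applied to a dense set of rational rays, shows that the Taylor coefficients of $\tilde H$ in $y_1$ vanish below the order $n_1$. It also shows that the coefficient $H_1(y')$ of order $n_1$ satisfies $x_1\cdots x_rg_0=(y')^{-n'}H_1(y')$. The $\lambda_i$ are obtained from the $x_k$ by an invertible matrix with entries in $\NN$, so $x_1\cdots x_r\leq\lambda_1\cdots\lambda_r$. Hence $(y')^{-n'}H_1$ is bounded. By Taylor's formula in each variable it is smooth on $[0,1]^{r-1}$. The contribution of the sector is its value at $0$, which is nonnegative.

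Finally, some sector contains $\lambda(t)$ for infinitely many integers $t$. These points span the weight space, so $p=r$. Along them each $t^i$ is comparable to the largest $x_k$ occurring in $\lambda_i$. This forces $x_k$ to be comparable to $t^k$ for all $k$. So $y'\to0$ while $x_1\cdots x_rg_0$ stays bounded away from zero, and the contribution of this sector is positive.
\end{proof}

%%% ======================================================================
\end{document}
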